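\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}[section]

\title{\bf Moderate interaction for piecewise deterministic alignment models: optimal range, optimal rate and large data}
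\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ self-propelled particles in $\R^d$ which, at random times, redraw their orientation in a compact manifold according to the flux of their neighbours at distance of order $\eps$. Diez proved that this system converges to a BGK equation with local interaction, for short times and when $\eps$ decreases at most logarithmically in $N$. We show that the convergence holds in total variation, on every time interval where the limit is bounded, as soon as $\eps\to0$ and $N\eps^d\to\infty$. For smooth data and smooth interaction laws the error is $O(\eps^2+(N\eps^d)^{-1})$. For the von Mises law, neither the condition nor the rate can be improved. We also prove that the Vicsek-BGK equation in dimensions two and three, and the body-orientation BGK equation, have a global solution, bounded on bounded time intervals, for every bounded initial datum. For these models the particle limit therefore holds for all times.
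\end{abstract}

\section{Introduction}

Kinetic models of collective motion are often written with a purely local interaction, whereas individual agents observe a neighbourhood of positive size. To derive the former from the latter, this size must tend to zero while the number of agents tends to infinity. This article determines how fast it may do so, and with what error, for the alignment models of \cite{diez}.

\subsection{Alignment by jumps and its local kinetic model}

In the jump version of the Vicsek model \cite{vicsek,dimarco,diez}, agent $i$ has a position $X^i\in\R^d$ and moves with a velocity $m^i\in\Sph^{d-1}$. At rate one it draws a new velocity from the von Mises law $M_J(m)\propto\e^{J\cdot m}$, whose parameter is the observed flux
\[J=\frac1N\sum_{j=1}^N K_\eps(X^i-X^j)\,m^j,\qquad K_\eps(x)=\eps^{-d}K(x/\eps).\]
The typical number of observed neighbours is
\[n:=N\eps^d .\]
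When $\eps$ is small and $n$ is large, the density of agents is expected to solve the Vicsek-BGK equation
\[\partial_tf+m\cdot\nabla_xf=\rho_fM_{J_f}-f,\qquad \rho_f=\int f\,\dd m,\quad J_f=\int mf\,\dd m.\]
Replacing the sphere by $SO_3(\R)$ gives the body-orientation model of \cite{ddfm}.

For an abstract class containing both models, Diez \cite[Theorem 2]{diez} proved the weak convergence of the law of one agent, on an interval $[0,T]$ of local well-posedness and without a rate, under the condition
\begin{equation}\label{old}
N^{-1/2}\exp\big(2T\theta(\eps_N^{-d})\,\eps_N^{-(d+1)}\big)\longrightarrow0 .
\end{equation}
Here $\theta$ is the local Lipschitz constant of $J\mapsto M_J$. With the constants used there for the von Mises law, this requires $\eps_N\gtrsim(\log\log N)^{-1/d}$.

\subsection{Earlier work, methods and contributions}

Moderate interaction was introduced by Oelschl\"ager \cite{oel} for diffusions, and \cite{diez} follows the approach of Jourdain and M\'el\'eard \cite{jm}. For density-dependent diffusions, Belomestny and Morozova \cite{bm} recently obtained the total variation rate $N^{-1/(d+2)}$, up to logarithms, with a clipped histogram estimator. The full moderate regime for the porous medium equation is the subject of \cite{pme}. Particle approximations of the BGK equation of gas dynamics are given in \cite{bhp,bp}. For alignment models, $N\eps^d\to\infty$ is the expected range: see \cite{bf} for the Fokker--Planck version, and \cite{eh} for the threshold in a one-dimensional jump model. We know of no improvement of \eqref{old} for the system considered here.

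The restriction on time comes from the limit equation, because $M_J$ concentrates where the density is high. Merino-Aceituno, Schmeiser and Winter \cite{msw} proved that the Vicsek-BGK equation on the torus has global strong solutions near certain equilibria, and global weak solutions for data of finite entropy. They left open both the uniqueness of weak solutions and the possibility of blow-up for large data.

We prove three results.
\begin{enumerate}[$\bullet$]
\item In dimensions two and three there is no blow-up, whatever the size of the data (Theorem~\ref{thm:global}). The proof controls integrals of $\rho_f$ over backward light cones. It uses a change of variables known from the Vlasov--Maxwell system \cite{pallard}, a weight which is a supersolution for every turning kernel, and an iteration over level sets in the spirit of De Giorgi.
\item Condition \eqref{old} can be replaced by $n\to\infty$ in the whole abstract class, and the error is $O(\eps^2+1/n)$ in the smooth case (Theorem~\ref{thm:chaos}). The first statement comes from a coupling, as in \cite{sznitman,gm}, in which we count the agents whose two copies differ. The second gains a square on the statistical error $n^{-1/2}$. For a fixed kernel, the analogous gain for diffusions is obtained in \cite{lacker,al} from entropy hierarchies. We use a different hierarchy, indexed by the number of agents whose trajectories are prescribed. It combines a Girsanov-type formula (compare \cite{jabir}) with the idea of the cavity method.
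\item For the von Mises law, the condition $n\to\infty$ is necessary and the error $\eps^2+1/n$ is attained (Theorem~\ref{thm:lower}).
\end{enumerate}

Section~\ref{sec:frame} describes the framework and states the results. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}, Theorem~\ref{thm:chaos} in Sections~\ref{sec:range} and~\ref{sec:rate}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{Notations}
\begin{enumerate}[$\bullet$]
\item $\|\mu-\nu\|_{TV}$ is the total mass of $|\mu-\nu|$. For laws of trajectories, $\|\cdot\|_{TV,t}$ is the same norm after restriction to $[0,t]$.
\item $\dd\omega$ is the uniform probability measure on $\Sph^{d-1}$, and $\|\cdot\|_p$ is the $L^p$ norm in all variables except time.
\item $C$ is a constant which may change from line to line. It never depends on $N$ or $\eps$.
\end{enumerate}

\section{Abstract framework and main results}\label{sec:frame}

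\subsection{Assumptions and examples}

Let $\MM$ be a compact Riemannian manifold, embedded in the unit ball of a Euclidean space $E$, with normalised volume $\dd m$. Let $\Phi:\MM\to\R^d$ be a continuous velocity map. The observation kernel $K$ is a Borel function on $\R^d$ such that
\[\int K=1,\qquad 0\le K\le K^*\quad\text{for some integrable Lipschitz function }K^*.\]
This includes all the kernels of \cite{diez}, and also normalised indicators of balls. We always take $0<\eps\le1$. The interaction law is a family $(M_J)_{J\in E}$ of probability densities on $\MM$.

\begin{assumption}[Locally bounded and Lipschitz]\label{A1}
For every $R>0$ there are constants $\alpha(R)$, $\theta(R)$ such that $M_J\le\alpha(R)$ and $|M_J-M_{J'}|\le\theta(R)|J-J'|$ on $\MM$ whenever $|J|,|J'|\le R$.
\end{assumption}

This is Assumptions 1 and 3 of \cite{diez}, and it is in force throughout. Since two probability densities are at $L^1$ distance at most $2$, it implies
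\begin{equation}\label{lip}
\|M_J-M_{J'}\|_{1}\le\theta_R|J-J'|\quad\text{for }|J|\le R\text{ and all }J'\in E,\qquad\theta_R:=\max(2,\theta(R+1)).
\end{equation}
The next two assumptions are used only where stated.

\begin{assumption}[Smoothness]\label{A2}
The map $J\mapsto M_J(m)$ is differentiable, and its gradient is Lipschitz on bounded sets, uniformly in $m$.
\end{assumption}

\begin{assumption}[Unit speed in dimension two or three]\label{A3}
We have $d\in\{2,3\}$, and $\Phi$ takes its values in $\Sph^{d-1}$. The volume disintegrates as $\dd m=\nu_\omega(\dd m)\,\dd\omega$, where $\nu_\omega$ is a probability measure on $\Phi^{-1}(\omega)$. For some $C_0\ge1$,
\[\Pi_J(\omega):=\int M_J\,\dd\nu_\omega\le C_0\max(1,|J|)\qquad\text{for all }J,\omega.\]
\end{assumption}

In the two main examples, $M_J(m)=\e^{\kappa J\cdot m}/\int\e^{\kappa J\cdot m'}\dd m'$ is the von Mises law with an arbitrary strength $\kappa>0$.
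\begin{enumerate}[$\bullet$]
\item \emph{Vicsek model}: $d\ge2$, $\MM=\Sph^{d-1}$ and $\Phi(m)=m$.
\item \emph{Body-orientation model}: $d=3$, $\MM=SO_3(\R)$ with $m\cdot m'=\frac13\mathrm{Tr}(m^Tm')$, and $\Phi(m)=me_1$.
\end{enumerate}

\begin{proposition}\label{prop:vm}
Both models satisfy Assumptions~\ref{A1} and~\ref{A2}. They satisfy Assumption~\ref{A3} when $d\le3$.
\end{proposition}

\begin{proof}
The first claim holds because $M_J(m)$ is smooth in $(J,m)$. For the second, $\nu_\omega$ is the uniform measure on the fibre, which is a point or a circle. Fix $\omega$. For $v\perp\omega$, let $R_v$ be the rotation of angle $|v|$ which turns $\omega$ towards $v$. It maps $\nu_\omega$ to $\nu_{R_v\omega}$, and $|R_vm+R_{-v}m-2m|\le|v|^2$. By the convexity of the exponential,
\[\Pi_J(R_v\omega)+\Pi_J(R_{-v}\omega)\ge2\e^{-\kappa|J||v|^2/2}\,\Pi_J(\omega).\]
Integrate over $|v|\le\max(1,|J|)^{-1/2}$. On $\{|v|\le1\}$ the map $v\mapsto R_v\omega$ is injective and its Jacobian is bounded below. As $\int\Pi_J\,\dd\omega=1$, we obtain $\Pi_J(\omega)\le C\max(1,|J|)^{(d-1)/2}$.
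\end{proof}

\subsection{The particle system}

Let $f_0$ be a bounded probability density on $\R^d\times\MM$. The agents $Z^i_t=(X^i_t,m^i_t)$, $1\le i\le N$, are initially independent with law $f_0$. They move according to $\dot X^i_t=\Phi(m^i_t)$ and carry independent Poisson clocks of rate one. When its clock rings at time $t$, agent $i$ draws a new orientation with density $M_{J^N(t,X^i_t)}$, where
\[J^N(t,x):=\frac1N\sum_{j=1}^NK_\eps(x-X^j_t)\,m^j_{t^-}.\]
This is the system of \cite[Section 2.2]{diez}. As there, the sum includes $j=i$. We write $\bP^{N,k}$ for the law of the first $k$ trajectories, and $\mu^N_t$ for the law of $Z^1_t$.

\subsection{The local BGK equation}

The limit equation is
\begin{equation}\label{bgk}\tag{BGK}
\partial_tf+\Phi(m)\cdot\nabla_xf=\rho_fM_{J_f}-f,\qquad\rho_f=\int_\MM f\,\dd m,\quad J_f=\int_\MM mf\,\dd m.
\end{equation}
A \emph{bounded solution} on $[0,T]$ is a bounded Borel function $f\ge0$ which satisfies, at every point,
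\begin{equation}\label{duhamel}
f_t(x,m)=\e^{-t}f_0(x-t\Phi(m),m)+\int_0^t\e^{-s}(\rho_fM_{J_f})(t-s,x-s\Phi(m),m)\,\dd s.
\end{equation}
As in \cite[Section 2.3]{diez}, Picard iteration in the supremum norm gives a unique bounded solution, for a time which depends only on $\sup f_0$. If $\rho_f\le A$, then $|J_f|\le A$, and \eqref{duhamel} gives $f\le\sup f_0+A\alpha(A)$. The solution therefore continues as long as $\rho_f$ stays bounded.

We denote by $\bP_f$ the law of one agent which starts from $f_0$ and jumps according to $M_{J_f(t,X_t)}$. Its time marginals solve the same linear equation as $f$, so they are the $f_t$. Finally we set
\[b(\eps):=\int_0^T\|K_\eps*J_f(t)-J_f(t)\|_{1}\,\dd t .\]
By dominated convergence, $b(\eps)\to0$ as $\eps\to0$.

\subsection{Main results}

\begin{theorem}[Global well-posedness]\label{thm:global}
Under Assumptions~\ref{A1} and~\ref{A3}, for every bounded probability density $f_0$ and every $T>0$, equation \eqref{bgk} has a bounded solution on $[0,T]$. It is the only nonnegative solution of \eqref{duhamel} in $C([0,T],L^1)$.
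\end{theorem}

\begin{theorem}[Moderate interaction]\label{thm:chaos}
Let $d\ge1$, and let $f$ be a bounded solution of \eqref{bgk} on $[0,T]$, with $f\le a$. There is a constant $C$, depending only on $T$, $a$ and the model, such that the following holds whenever $n=N\eps^d\ge1$ and $1\le k\le N$.
\begin{enumerate}
\item Under Assumption~\ref{A1},
\[\|\bP^{N,k}-\bP_f^{\otimes k}\|_{TV,T}\le Ck\big(n^{-1/2}+b(\eps)\big).\]
\item Under Assumptions~\ref{A1} and~\ref{A2},
\[\|\bP^{N,k}-\bP_f^{\otimes k}\|_{TV,T}\le\frac{C^k}{n}+Ck\,b(\eps).\]
If moreover $K$ is even with finite second moment, $\nabla_xf_0\in L^2$ and $\nabla_x^2f_0\in L^1$, then $b(\eps)=O(\eps^2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Consider the Vicsek model or the body-orientation model, and assume $K(0)>0$.
\begin{enumerate}
\item For every $n_0>0$ there are a smooth compactly supported $f_0$, a function $\varphi\in C_b(\R^d\times\MM)$ and $t,c>0$ such that $\langle\varphi,\mu^N_t-f_t\rangle\ge c$ whenever $N\eps^d\le n_0$.
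\item If $K$ is radial with finite second moment, there are smooth compactly supported $f_0$ and $\varphi$, and $t,c>0$, such that
\[\langle\varphi,\mu^N_t-f_t\rangle\ge c\Big(\eps^2+\frac1{N\eps^d}\Big)\qquad\text{whenever }\eps\le c\text{ and }N\eps^d\ge1/c .\]
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:vm}, the three theorems settle the moderate interaction limit in the physical dimensions.

\begin{corollary}
Consider the Vicsek model with $d\in\{2,3\}$ or the body-orientation model, with $K(0)>0$, and let $\eps_N\to0$. Then $\mu^N_t\to f_t$ weakly for all bounded $f_0$ and all $t>0$ if and only if $N\eps_N^d\to\infty$. In that case chaos propagates in total variation on every interval $[0,T]$. For smooth compactly supported data and a radial kernel with finite second moment, the best general rate is $N^{-2/(d+2)}$, obtained for $\eps_N\asymp N^{-1/(d+2)}$.
\end{corollary}

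\section{Absence of blow-up (proof of Theorem~\ref{thm:global})}\label{sec:global}

Write $z=(t,x)$ and $\hat\omega=(1,\omega)$. Functions on $[0,T]\times\R^d$ are extended by zero to negative times. Let $\rho=\rho_f$ and $\Pi(z,\omega)=\Pi_{J_f(z)}(\omega)$. For an interval $I\subset[0,\infty)$ and $g\ge0$, set
\[\cS_Ig(z):=\int_I\int_{\Sph^{d-1}}g(z-s\hat\omega)\,\Pi(z-s\hat\omega,\omega)\,\dd\omega\,\dd s .\]
We write $\cS$, $\cS_{\le r}$ and $\cS_{>r}$ when $I$ is $[0,\infty)$, $[0,r]$ and $(r,\infty)$. Let $\tilde\rho=\max(1,\rho)$ and $A_0=\max(1,\sup f_0)$. Integrating \eqref{duhamel} over $\MM$ and using Assumption~\ref{A3}, we get
\begin{equation}\label{closed}
\rho\le A_0+\cS\rho,\qquad\int\Pi(z,\omega)\,\dd\omega=1,\qquad0\le\Pi(z,\omega)\le C_0\tilde\rho(z).
\end{equation}
Nothing else about the equation is needed for the a priori bound.

\begin{proposition}\label{prop:apriori}
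Let $T\le T_*:=2^{-18}$. If $\rho\ge0$ is a bounded Borel function on $[0,T]\times\R^d$ satisfying \eqref{closed}, then $\sup\rho$ is bounded by a constant which depends only on $A_0$ and $C_0$.
\end{proposition}

The essential point is that $T_*$ does not depend on the data.

\subsection{Integrals over light cones}

For $0<\gamma\le1/4$ and $g\ge0$, define
\[\|g\|_U:=\sup_{z_0}\int_0^\infty\!\!\int_{\Sph^{d-1}}g(z_0-s\hat\omega)\,s^{d-2}\,\dd\omega\,\dd s,\qquad\|g\|_W:=\sup_{z_0}\int g(z)\,w(z_0-z)\,\dd z,\]
where $z_0$ ranges over $[0,T]\times\R^d$ and
\[w(\tau,y):=\e^{8\tau/\gamma}\,Q^{\gamma-1}\,\1_{|y|<\tau},\qquad Q=Q(\tau,y):=\tau^2-|y|^2 .\]
The first norm is an integral over the surface of a backward cone, and the second over its interior.

\begin{lemma}\label{lem:cone}
Let $T\le1$, $0<r\le1$ and $\tilde\rho\le A$. With $C$ depending only on $C_0$,
\begin{enumerate}[(i)]
\item $\|\cS g\|_W\le\frac18\|g\|_W$ and $\|\cS_{\le r}g\|_W\le r\gamma^{-1}\|g\|_W$;
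\item $\|g\|_W\le C\gamma^{-1}\e^{8T/\gamma}\|g\|_U$;
\item $\|\cS_{\le r}g\|_U\le CA^{2\gamma}r^{1-2\gamma}\|g\|_W$;
\item $\cS_{>r}g\le C_0r^{-1}\|\tilde\rho g\|_U$ and $\cS_{\le r}g\le C_0r\sup(\tilde\rho g)$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z_0$ and write $(\tau,y)=z_0-z$. If $|y|\ge\tau$, the ray $z+\sigma\hat\omega$, $\sigma\ge0$, never enters the open cone with vertex $z_0$. If $|y|<\tau$, it leaves this cone at
\[\sigma_*:=\frac{Q}{2(\tau-y\cdot\omega)}\le\tau,\qquad\text{and}\qquad Q(\tau-\sigma,y-\sigma\omega)=Q\cdot(1-\sigma/\sigma_*).\]

(i) By Fubini's theorem,
\[\int\cS_Ig(z)\,w(z_0-z)\,\dd z=\int g(z)w(z_0-z)\int\Pi(z,\omega)\int_{I\cap[0,\sigma_*]}\e^{-8\sigma/\gamma}\Big(1-\frac\sigma{\sigma_*}\Big)^{\gamma-1}\dd\sigma\,\dd\omega\,\dd z .\]
The last factor is increasing in $\sigma$ and has mean $1/\gamma$ on $[0,\sigma_*]$. By Chebyshev's integral inequality, its integral against a nonincreasing function $\chi\ge0$ is at most $\gamma^{-1}\int_0^\infty\chi$. Take $\chi=\e^{-8\sigma/\gamma}$ and then $\chi=\1_{[0,r]}$, and use $\int\Pi\,\dd\omega=1$.

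(ii) Put $y=s\omega$ and $\tau=h+s$. Then $\dd z=|\Sph^{d-1}|s^{d-1}\dd\omega\,\dd s\,\dd h$ and $Q^{\gamma-1}\le2h^{\gamma-1}/s$. For fixed $h$, the integral in $(s,\omega)$ is over the cone with vertex $z_0-(h,0)$. It remains to integrate $h^{\gamma-1}$ over $[0,1]$.

(iii) We have to integrate $g(z)\Pi(z,\omega)$, at $z_0-z=s\hat\omega'+\sigma\hat\omega$, against $s^{d-2}\1_{\sigma\le r}\,\dd\sigma\,\dd\omega\,\dd\omega'\,\dd s$. For fixed $\omega$, the map $(\sigma,s\omega')\mapsto(\tau,y)$ has Jacobian $1-\omega\cdot\omega'$. Moreover $\tau-y\cdot\omega=s(1-\omega\cdot\omega')$, and $\sigma=\sigma_*$ when $\omega'\ne\omega$. So the map is injective outside a null set, and the integral equals
\[\frac1{|\Sph^{d-1}|}\int_{|y|<\tau}g(z)\int\Pi(z,\omega)\,\frac{\1_{\sigma_*\le r}}{\tau-y\cdot\omega}\,\dd\omega\,\dd z .\]
Let $\vartheta$ be the angle between $y$ and $\omega$. Since $\tau-y\cdot\omega\ge\frac\tau2(1-\cos\vartheta)\ge\sigma_*\vartheta^2/\pi^2$,
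\[\frac1{\tau-y\cdot\omega}=\Big(\frac{2\sigma_*}Q\Big)^{1-\gamma}(\tau-y\cdot\omega)^{-\gamma}\le C\sigma_*^{1-2\gamma}Q^{\gamma-1}\vartheta^{-2\gamma}.\]
Finally $\int\Pi\,\vartheta^{-2\gamma}\dd\omega\le CA^{2\gamma}$. To see this, use $\Pi\le C_0A$ on $\{\vartheta\le1/A\}$ and $\int\Pi\,\dd\omega=1$ elsewhere.

(iv) Use $\Pi\le C_0\tilde\rho$, and $s^{d-2}\ge r$ for $r\le s\le1$. This is the place where $d\le3$ is needed.
\end{proof}

\subsection{Iteration over level sets}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $A=\sup\rho$. We derive a contradiction when $A$ is large in terms of $A_0$ and $C_0$, on which the constants $C$ may now depend. Let $D=2^{15}$, and define $\ell$, $\Lambda$, $\gamma$ by
\[\log A=D\ell^2,\qquad\Lambda=\e^\ell,\qquad\gamma=\frac1{D\ell}.\]
Then $A^\gamma=\Lambda$, and $\e^{8T/\gamma}\le\Lambda$ because $T\le1/(8D)$. As $A\to\infty$ we have $\Lambda=A^{o(1)}$, while any constant times a fixed power of $\ell$ is eventually smaller than $\Lambda$. Points (ii) and (iii) of Lemma~\ref{lem:cone} become
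\begin{equation}\label{UW}
\|g\|_W\le\Lambda^2\|g\|_U,\qquad\|\cS_{\le r}g\|_U\le C\Lambda^6r\|g\|_W\quad\text{for }A^{-2}\le r\le1 .
\end{equation}
Note that $\|1\|_U\le1$, so bounded functions have finite norms. By \eqref{closed} and (i), $\|\rho\|_W\le A_0\Lambda^2+\frac18\|\rho\|_W$. Using also (iii) with $r=1$, we find
\begin{equation}\label{first}
\|\rho\|_W\le\Lambda^3,\qquad\|\rho\|_U\le A_0+C\Lambda^5\le\Lambda^6 .
\end{equation}
For $\lambda\ge1$ let $\rho_\lambda:=\rho\,\1_{\rho>\lambda}$.

\step{1}{A level above which there is little mass}
Take $r=\Lambda^{-12}$ and $\lambda\ge1$. By \eqref{closed},
\[\rho\le A_0+\cS_{>r}(\rho-\rho_\lambda)+\cS_{\le r}\rho+\cS\rho_\lambda .\]
By (iv) and \eqref{first}, the first two terms add up to at most $A_0+C_0\Lambda^{18}\lambda\le\frac12\Lambda^{19}\lambda$. Hence $\rho_{\Lambda^{19}\lambda}\le2\cS_{\le r}\rho+2\cS\rho_\lambda$, and (i) gives
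\[\|\rho_{\Lambda^{19}\lambda}\|_W\le2\gamma^{-1}\Lambda^{-9}+\tfrac14\|\rho_\lambda\|_W .\]
We start from $\lambda=1$ and iterate $k=\lceil12\ell\rceil\le13\ell$ times. The level $\lambda_*:=\Lambda^{19k}$ satisfies
\begin{equation}\label{level}
\lambda_*\le A^{247/D},\qquad\|\rho_{\lambda_*}\|_W\le4^{-k}\Lambda^3+3\gamma^{-1}\Lambda^{-9}\le\Lambda^{-8}.
\end{equation}

\step{2}{A quadratic estimate}
Let $V:=\|\tilde\rho^2\|_U<\infty$ and $C_1:=2(A_0+3C_0)$. We claim that for every $\lambda\ge1$,
\begin{equation}\label{quad}
\|(\rho_{C_1\lambda^2})^2\|_U\le\Lambda^7\,V\,\|\rho_\lambda\|_W .
\end{equation}
Let $j_*\le C\ell^2$ be the largest integer such that $2^{-j_*}\ge A^{-2}$. For $0\le j<j_*$ set $g_j:=\cS_{(2^{-j-1},2^{-j}]}\rho_\lambda$. By (iv), $\cS(\rho-\rho_\lambda)\le C_0\lambda^2$ and $\cS_{\le2^{-j_*}}\rho_\lambda\le2C_0$. Thus $\rho\le\frac12C_1\lambda^2+\sum_jg_j$, which implies $\rho_{C_1\lambda^2}\le2\sum_jg_j$. By (iv) and \eqref{UW},
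\[\sup g_j\le C_02^{j+1}V,\qquad\|g_j\|_U\le C\Lambda^62^{-j}\|\rho_\lambda\|_W .\]
The powers of $2$ cancel in the product. The Cauchy--Schwarz inequality now gives
\[\|(\rho_{C_1\lambda^2})^2\|_U\le4j_*\sum_j(\sup g_j)\|g_j\|_U\le Cj_*^2\Lambda^6V\|\rho_\lambda\|_W,\]
which proves \eqref{quad}. Taking $\lambda=\lambda_*$ and using \eqref{level}, we get $V\le C_1^2\lambda_*^4+\Lambda^{-1}V$. Therefore
\begin{equation}\label{V}
V^2\le C\lambda_*^8\le CA^{1976/D}\le CA^{1/16}.
\end{equation}

\step{3}{The pointwise bound}
Take $\lambda=A^{1/8}$ and $\mu=C_1A^{1/4}$. By \eqref{UW}, $\|\rho_\lambda\|_W\le\Lambda^2V/\lambda$. Then \eqref{quad} and \eqref{V} yield $\|(\rho_\mu)^2\|_U\le C\Lambda^9A^{-1/16}$. With $r=1/(2C_0A)$, point (iv) gives
\[\rho\le A_0+\cS(\rho-\rho_\mu)+\cS_{\le r}\rho+\cS_{>r}\rho_\mu\le A_0+CA^{1/2}+\frac A2+C\Lambda^9A^{15/16}.\]
Taking the supremum, we reach a contradiction for large $A$, since $\Lambda=A^{o(1)}$.
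\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that the maximal time of existence $T_{\max}$ is finite, and let $t_1=\max(0,T_{\max}-T_*)$. Proposition~\ref{prop:apriori}, applied with the initial datum $f_{t_1}$, bounds $\rho_f$ on $[t_1,T]$ uniformly in $T<T_{\max}$. The solution then continues beyond $T_{\max}$, a contradiction.

Let $f\le a$ be the bounded solution and let $f'$ be another nonnegative solution in $C([0,T],L^1)$. By \eqref{lip},
\[\|\rho_{f'}M_{J_{f'}}-\rho_fM_{J_f}\|_1\le(1+a\theta_a)\|f'-f\|_1,\]
and Gronwall's lemma gives $f'=f$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:apriori} does not use integrability in $x$, so Theorem~\ref{thm:global} also holds on the torus. For $d=2,3$ and bounded data, it shows that the weak solutions of \cite{msw} are unique and do not blow up.
\end{rem}

\section{The full moderate range (proof of Theorem~\ref{thm:chaos}, first part)}\label{sec:range}

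\subsection{Reference measure and crowded agents}

A trajectory on $[0,T]$ is described by its initial state $(x_0,m_0)$, its jump times $t_1<\dots<t_p$ and the orientations $m_1,\dots,m_p$ drawn at these times. Let $\Q$ be the law under which $(x_0,m_0)$ has density $f_0$, the times form a Poisson process of rate one, and the $m_l$ are independent and uniform. Free transport and uniform resampling do not increase the supremum of a density. Hence
\begin{equation}\label{Qdens}
\text{under $\Q$ and given the jump times, $X_t$ has a density bounded by $\|f_0\|_\infty$.}
\end{equation}

Consider any system of $N$ agents with the same initial law and clocks as ours, whose new orientations are drawn from densities depending on the time and the current configuration. Its law has a density with respect to $\Q^{\otimes N}$, namely the product over all jumps of the sampling density evaluated at the orientation drawn. If some trajectories are fixed, the factors belonging to the other agents still integrate to one, as one sees by integrating the orientations in reverse chronological order.

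Suppose that all the sampling densities are bounded by $\alpha\ge1$. Then the joint law of any $j$ trajectories is at most $(\alpha^p\Q)^{\otimes j}$. By \eqref{Qdens}, the positions at a time $t\le T$ have the following property, with $h_*=\e^{\alpha T}\max(1,\|f_0\|_\infty)$:
\begin{equation}\label{dom}
\text{for every $j$, any $j$ of the points have a joint density at most $h^{\otimes j}$, with }\|h\|_1,\|h\|_\infty\le h_* .
\end{equation}

When $n$ grows slowly, some regions contain many more agents than expected. The next lemma, proved in Appendix~\ref{app}, discards them.

\begin{lemma}\label{lem:pack}
Let $Y^1,\dots,Y^N$ be random points of $\R^d$ satisfying \eqref{dom}, and let $\nu\ge\max(1,n)$. There is a random set $G\subset\{1,\dots,N\}$, determined by the points, such that
\[\PP(i\notin G)\le C\e^{-\nu}\quad\text{for all }i,\qquad\sup_{y\in\R^d}\sum_{i\in G}K\Big(\frac{Y^i-y}\eps\Big)\le C\nu .\]
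The constant depends only on $d$, $h_*$ and $K^*$.
\end{lemma}

\subsection{Coupling}

A \emph{reference system} is a system $(\bar Z^i)$ as above, symmetric in the labels, whose sampling densities $\bar M^i_t$ are bounded by a constant $\alpha$. Let $\bar\bP^{N,k}$ be the law of $k$ of its trajectories, and let $\bar J^i_t=\frac1N\sum_jK_\eps(\bar X^i_t-\bar X^j_t)\bar m^j_{t^-}$.

\begin{lemma}\label{lem:couple}
Let $n\ge1$ and $R>0$, and set
\[\Delta(t):=\PP(|\bar J^1_t|>R)+\E\Big[\1_{|\bar J^1_t|\le R}\,\|\bar M^1_t-M_{\bar J^1_t}\|_1\Big].\]
Then, with $C$ depending only on $T$, $R$, $\alpha$, $a$ and the model,
\[\|\bP^{N,k}-\bar\bP^{N,k}\|_{TV,t}\le Ck\int_0^t\big(\Delta(s)+\e^{-n}\big)\,\dd s\qquad\text{for }t\le T.\]
\end{lemma}

\begin{proof}
Give the two systems the same initial states and the same clocks. At a jump of agent $i$, draw its two orientations from the maximal coupling of $M_{J^i_t}$ and $\bar M^i_t$, where $J^i_t=J^N(t,X^i_t)$. Let $B_t$ be the set of agents whose two trajectories differ on $[0,t]$. An agent $i\notin B_t$ enters this set at rate $\frac12\|M_{J^i_t}-\bar M^i_t\|_1\le1$, and it satisfies
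\[|J^i_t-\bar J^i_t|\le\frac1N\sum_{j\in B_t}\big(K_\eps(\bar X^i_t-X^j_t)+K_\eps(\bar X^i_t-\bar X^j_t)\big).\]
Apply Lemma~\ref{lem:pack} to the points $\bar X^i_t$, with $\nu=n$. Its bound is uniform in $y$, so no information on the positions $X^j_t$ is needed, and
\[\sum_{i\in G\setminus B_t}|J^i_t-\bar J^i_t|\le C|B_t| .\]
We bound the rate by $1$ if $i\notin G$ or $|\bar J^i_t|>R$. For the other agents we use \eqref{lip} and the triangle inequality. This gives
\[\E|B_t|\le\int_0^t\big(N\Delta(s)+CN\e^{-n}+C\,\E|B_s|\big)\,\dd s .\]
We conclude by Gronwall's lemma, since by symmetry the total variation distance is at most $2k\,\E|B_t|/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}, first part]
Take as reference system $N$ independent agents with law $\bP_f$, and let $R=a+1$. Since $|J_f|\le a$, Markov's inequality and \eqref{lip} give $\Delta(t)\le C\,\E|\bar J^1_t-J_f(t,\bar X^1_t)|$. Given agent $1$, the vector $\bar J^1_t$ has mean
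\[\frac{K(0)}n\,\bar m^1_t+\frac{N-1}N\,K_\eps*J_f(t,\bar X^1_t)\]
and variance at most $a\|K\|_\infty/n$. The density of $\bar X^1_t$ is at most $a$. Hence
\[\Delta(t)\le C\big(n^{-1/2}+\|K_\eps*J_f(t)-J_f(t)\|_1\big),\]
and Lemma~\ref{lem:couple} gives the result.
\end{proof}

\section{The sharp rate (proof of Theorem~\ref{thm:chaos}, second part)}\label{sec:rate}

In this section Assumption~\ref{A2} holds and $n\ge1$. Fix a smooth compactly supported map $\pi:E\to E$ with $\pi(J)=J$ for $|J|\le a+2$, and set $\tilde M_J:=M_{\pi(J)}$. Let $\alpha\ge1$ bound $\tilde M$, its gradient in $J$, and the Lipschitz constant of this gradient. The \emph{truncated system} is the particle system with the law $\tilde M$. Its marginals are denoted by $\tilde\bP^{N,k}$ and $\tilde\mu^N_t$.

\subsection{The deterministic error}

Let $g$ be the solution of
\[\partial_tg+\Phi(m)\cdot\nabla_xg=\rho_g\tilde M_H-g,\qquad H:=K_\eps*J_g,\qquad g_0=f_0 .\]
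It exists for all times by Picard iteration, because for fixed $\eps$ the gain term is Lipschitz in $L^1$ on probability densities. Let $\bP_g$ be the law of an agent which jumps according to $\tilde M_{H(t,X_t)}$. Its marginals are the $g_t$, and \eqref{Qdens} gives $|H|\le C\|f_0\|_\infty$ on $[0,T]$.

\begin{lemma}\label{lem:bias}
For $t\le T$,
\[\|g_t-f_t\|_1\le\|\bP_g-\bP_f\|_{TV,t}\le C\int_0^t\|K_\eps*J_f(s)-J_f(s)\|_1\,\dd s ,\]
and $\int_0^T\|H-J_f\|_1\,\dd t\le Cb(\eps)$. Under the last hypotheses of Theorem~\ref{thm:chaos}, $\|K_\eps*J_f(t)-J_f(t)\|_1=O(\eps^2)$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Couple the two agents maximally at each jump. Since $M_{J_f}=\tilde M_{J_f}$ and $\rho_f\le a$,
\[\|\bP_g-\bP_f\|_{TV,t}\le a\alpha\int_0^t\|H-J_f\|_1\,\dd s .\]
Also $\|H-J_f\|_1\le\|g-f\|_1+\|K_\eps*J_f-J_f\|_1$. Gronwall's lemma gives the first two claims.

For $h\in\R^d$, let $\delta_hf=f(\cdot+h)-f$ and $\delta^2_hf=\delta_hf+\delta_{-h}f$, where the translation acts on $x$. The map $f(x,\cdot)\mapsto\rho_fM_{J_f}$ is $C^{1,1}$ from balls of $L^1(\MM)$ to $L^\infty(\MM)$. Therefore \eqref{duhamel} gives
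\begin{align*}
\|\delta_hf_t\|_2&\le\|\delta_hf_0\|_2+C\int_0^t\|\delta_hf_s\|_2\,\dd s,\\
\|\delta_h^2f_t\|_1&\le\|\delta_h^2f_0\|_1+C\int_0^t\big(\|\delta_h^2f_s\|_1+\|\delta_hf_s\|_2^2\big)\,\dd s .
\end{align*}
It follows that $\|\delta_h^2f_t\|_1=O(|h|^2)$. As $K$ is even, $K_\eps*J_f-J_f=\frac12\int K(h)\,\delta^2_{\eps h}J_f\,\dd h$, and the last claim follows.
\end{proof}

\subsection{Systems with prescribed trajectories}

Let $\Gamma$ be a $k$-tuple of trajectories, with $0\le k\le N$. We write $\E^\Gamma$ for the expectation in the following system. The first $k$ agents follow $\Gamma$. The others start independently from $f_0$ and obey the truncated dynamics, the flux $J^N$ being computed from all $N$ agents. This is not a conditional expectation: the prescribed agents act on the others but carry no information about them. Set $\xi:=J^N-H$ and
\[\cE_k(t):=\sup_{\Gamma}\ \sup_{s\le t,\ x\in\R^d}\Big(\big|\E^\Gamma\xi(s,x)\big|+\E^\Gamma|\xi(s,x)|^2\Big),\qquad\cE_k:=0\ \text{ for }k>N .\]
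We control the mean of $\xi$, and not the mean of $|\xi|$. This is what produces the rate $1/n$.

\begin{proposition}\label{prop:frozen}
For all $k$, $\ \cE_k(T)\le C(1+k)^2/n$.
\end{proposition}

\begin{proof}
\step{1}{Prescribing more trajectories}
Let $\Gamma'$ be a $j$-tuple of trajectories, with $k+j\le N$. Let $(t_l,x_l,m_l)_{l\le p}$ list the times, positions and new orientations of all its jumps up to time $t$. Put
\[L_t(\Gamma'):=\prod_{l\le p}\tilde M_{J^N(t_l,x_l)}(m_l),\qquad\bar L_t(\Gamma'):=\prod_{l\le p}\tilde M_{H(t_l,x_l)}(m_l).\]
The second product is the density of $\bP_g^{\otimes j}$ with respect to $\Q^{\otimes j}$ on $[0,t]$. The product formula of Section~\ref{sec:range} and Fubini's theorem show that, for any bounded function $F$ of the trajectories up to time $t$,
\begin{equation}\label{freeze}
\E^\Gamma F=\int\E^{\Gamma,\Gamma'}\big[F\,L_t(\Gamma')\big]\,\Q^{\otimes j}(\dd\Gamma').
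\end{equation}
Under $\E^{\Gamma,\Gamma'}$ the points $(t_l,x_l,m_l)$ are deterministic. Expand $L_t(\Gamma')$ to first order in the variables $\xi_l=\xi(t_l,x_l)$. The coefficients are deterministic and bounded by $\alpha^p$, and the remainder is at most $\alpha^p(\sum_l|\xi_l|)^2\le p\alpha^p\sum_l|\xi_l|^2$. Hence
\begin{equation}\label{taylor}
\big|\E^{\Gamma,\Gamma'}L_t(\Gamma')-\bar L_t(\Gamma')\big|\le p\,\alpha^p\sum_{l\le p}\cE_{k+j}(t_l).
\end{equation}
The right-hand side depends only on the jump times, which form a Poisson process of rate $j$ under $\Q^{\otimes j}$. Its expectation is therefore
\begin{equation}\label{mecke}
j\,\E\big[(p+1)\alpha^{p+1}\big]\int_0^t\cE_{k+j}(s)\,\dd s\le C^j\int_0^t\cE_{k+j}(s)\,\dd s .
\end{equation}

\step{2}{One and two free agents}
Fix $(t,x)$, write $H=H(t,x)$ and $\psi^i=K_\eps(x-X^i_t)m^i_{t^-}$, and let $\delta=\|f_0\|_\infty\le a$. Under $\bP_g$, the mean of $\psi^i$ is $H$. Under $\Q$ and given the jump times, \eqref{Qdens} bounds the mean of $|\psi^i|$ by $\delta$, and that of $|\psi^i|^2$ by $\delta\|K\|_\infty\eps^{-d}$. We apply \eqref{freeze}, \eqref{taylor} and \eqref{mecke} with $j=1$ and $j=2$, conditioning first on the jump times. For distinct $i,i'>k$ we obtain
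\[|\E^\Gamma\psi^i-H|\le C\int_0^t\cE_{k+1},\qquad\big|\E^\Gamma[\psi^i\cdot\psi^{i'}]-|H|^2\big|\le C\int_0^t\cE_{k+2}.\]
From \eqref{freeze} and $L_t\le\alpha^p$ we also get $\E^\Gamma|\psi^i|^2\le C\delta\eps^{-d}$.

Split $\xi=\xi'+\xi''$, where $\xi'=\frac1N\sum_{i\le k}(\psi^i-H)$ and $\xi''=\frac1N\sum_{i>k}(\psi^i-H)$. Recall that $|H|\le C\delta$. Expanding the square of $\xi''$, we find
\begin{equation}\label{split}
|\xi'|\le\frac{Ck}n,\qquad|\E^\Gamma\xi''|\le C\int_0^t\cE_{k+1},\qquad\E^\Gamma|\xi''|^2\le\frac{C\delta}n+C\int_0^t(\cE_{k+1}+\cE_{k+2}).
\end{equation}

\step{3}{Closing the hierarchy}
By \eqref{split}, for every $k\le N$,
\[\cE_k(t)\le\frac{C(1+k)^2}n+C\int_0^t\big(\cE_{k+1}(s)+\cE_{k+2}(s)\big)\,\dd s .\]
The constant in front of the integral does not depend on $k$. We iterate, and the iteration stops when the index exceeds $N$. This gives
\[\cE_k(T)\le\frac Cn\sum_{j\ge0}\frac{(2CT)^j}{j!}(1+k+2j)^2\le\frac{C'(1+k)^2}n .\qedhere\]
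\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}, second part]
Apply \eqref{freeze}, \eqref{taylor} and \eqref{mecke} with $\Gamma$ empty and $j=k$. Proposition~\ref{prop:frozen} gives
\begin{equation}\label{trunc}
\|\tilde\bP^{N,k}-\bP_g^{\otimes k}\|_{TV,T}\le C^k/n .
\end{equation}
By Lemma~\ref{lem:bias}, $\|\bP_g^{\otimes k}-\bP_f^{\otimes k}\|_{TV,T}\le Ck\,b(\eps)$.

It remains to compare $\bP^{N,k}$ with $\tilde\bP^{N,k}$. We use Lemma~\ref{lem:couple} with the truncated system as reference and $R=a+2$. The second term in $\Delta$ vanishes, and since $|J_f|\le a$,
\[\Delta(t)\le\PP\big(|\xi(t,\bar X^1_t)|>1\big)+\PP\big(|H-J_f|(t,\bar X^1_t)>1\big).\]
By \eqref{freeze} with one prescribed trajectory $\zeta$, and Chebyshev's inequality,
\begin{equation}\label{cheb}
\PP\big(|\xi(t,\bar X^1_t)|>1\big)\le C\sup_{\zeta,x}\E^\zeta|\xi(t,x)|^2\le C/n .
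\end{equation}
By \eqref{dom}, the other probability is at most $C\|H(t)-J_f(t)\|_1$, whose integral in time is at most $Cb(\eps)$. Thus $\|\bP^{N,k}-\tilde\bP^{N,k}\|_{TV,T}\le Ck(1/n+b(\eps))$. The bound on $b(\eps)$ is in Lemma~\ref{lem:bias}.
\end{proof}

\begin{rem}
For $\eps=1$ the fluxes are bounded by $\|K\|_\infty$, so truncating above this level does not change the dynamics. Also \eqref{Qdens} can be replaced by $|\psi^i|\le\|K\|_\infty$. Then \eqref{trunc} gives the mean-field limit with rate $C^k/N$ in total variation, for any initial law and any bounded kernel. Under Assumption~\ref{A2}, this is to be compared with the Wasserstein rate $N^{-1/2}$ of \cite[Theorem 1]{diez}.
\end{rem}

\section{Lower bounds (proof of Theorem~\ref{thm:lower})}\label{sec:lower}

Let $u(J):=\int mM_J\,\dd m$, so that $|u|\le1$ and $u(0)=0$. The matrix $Du(J)$ is $\kappa$ times the covariance of $M_J$. It is positive definite because $\MM$ lies in no affine hyperplane. In both models $Du(0)=\kappa_0\mathrm{Id}$, with $\kappa_0=\kappa/\dim E$.

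We use initial data of the form
\[f_0(x,m)=\rho_0(x)q(m),\qquad\rho_0(x)=L^{-d}\varrho(x/L),\]
where $\varrho$ and $q$ are smooth probability densities, $\varrho$ has compact support and $L\ge1$. The quantity $\delta:=\|f_0\|_\infty$ tends to $0$ as $L\to\infty$. For small $\delta$, \eqref{duhamel} and Gronwall's lemma show that $f$ exists on $[0,1]$ and that $f\le C\delta\le1$, in any dimension. We can thus take $T=a=1$ in the preceding sections, with constants independent of $L$.

\begin{proof}[Proof of the first part]
Let $n\le n_0$, and let $c_0\in(0,1]$ be the infimum of $u(J)\cdot J/|J|$ over $|J|\ge K(0)/(2n_0)$. It is positive because this quantity increases along rays from the value $0$. Fix $v\in\MM$, put $\eta=c_0/8$, and take $q$ supported in $\{|m-v|\le\eta\}$.

Call agent $i$ \emph{isolated} at time $s$ if it has not jumped yet and
\[\sum_{j\ne i}K\big((X^i_s-X^j_s)/\eps\big)\le\eta K(0).\]
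Its flux $J^i=J^N(s,X^i_s)$ then satisfies $|nJ^i/K(0)-v|\le2\eta$. Hence $|J^i|\ge K(0)/(2n_0)$ and $\big|J^i/|J^i|-v\big|\le4\eta$, so that $u(J^i)\cdot v\ge c_0/2$.

The points $Y^i=X^i_0+s\Phi(m^i_0)$ are independent, with density at most $\delta\le1$. Let $G$ be the set given by Lemma~\ref{lem:pack}, for some $\nu\ge\max(1,n_0)$. Let $B$ be the set of agents which have jumped, so that $\E|B|\le Ns$. If $i\in G\setminus B$ is not isolated, then one of the sums
\[\sum_{j\ne i}K\big((Y^i-Y^j)/\eps\big),\qquad\sum_{j\in B}K\big((Y^i-X^j_s)/\eps\big)\]
exceeds $\eta K(0)/2$. The first has mean at most $\delta n_0$. The second, summed over $i\in G$, is at most $C\nu|B|$. By symmetry, agent $1$ fails to be isolated with probability at most
\[s+C\e^{-\nu}+\frac{2(\delta n_0+C\nu s)}{\eta K(0)} .\]
Choosing $\nu$ large, and then $\delta$ and $t$ small, we make this at most $c_0/8$ for $s\le t$. It follows that $\E\,u(J^1)\cdot v\ge c_0/4$. For small $\delta$ we also have $|\int\rho_fu(J_f)\,\dd x|\le C\delta\le c_0/8$.

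Let $\varphi=m\cdot v$ and $y(s)=\langle\varphi,\mu^N_s-f_s\rangle$. Then $y(0)=0$ and
\[y'+y=\E\,u(J^1)\cdot v-\int\rho_f\,u(J_f)\cdot v\,\dd x\ge c_0/8 .\]
Hence $y(t)\ge c_0(1-\e^{-t})/8$.
\end{proof}

\begin{proof}[Proof of the second part]
Choose $q$ with $\bar m:=\int mq\,\dd m\ne0$, and let $v=\bar m/|\bar m|$. Since $\int\Delta\varrho=0$, the open set $\{\varrho>0,\ \Delta\varrho>0\}$ is not empty. Let $\phi_0\ge0$ be a nonzero smooth function with compact support in this set, and put
\[\phi(x)=\phi_0(x/L),\qquad\varphi(x,m)=\phi(x)\,m\cdot v .\]
The number $\beta:=\int\phi\rho_0>0$ does not depend on $L$. We show that the stochastic and the deterministic errors are both positive when tested against $\varphi$.

\step{1}{The stochastic error}
Let $\chi:=\delta+t+1/n$. In this step the constants do not depend on $L$. For one prescribed trajectory $\zeta=(X_s,m_s)_s$ and $s\le t$, we have $\xi'(s,X_s)=K(0)m_{s^-}/n-H/N$. So \eqref{split} and Proposition~\ref{prop:frozen} give
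\begin{equation}\label{refined}
\E^\zeta\xi(s,X_s)=\frac{K(0)}n\,m_{s^-}+O(\chi/n),\qquad\sup_x\E^\zeta|\xi(s,x)|^2=O(\chi/n).
\end{equation}
For small $\delta$ we have $|H-J_f|\le1$ everywhere. Lemma~\ref{lem:couple}, the first inequality in \eqref{cheb}, and \eqref{refined} then give $\|\mu^N_t-\tilde\mu^N_t\|_{TV}=O(t\chi/n)$.

Next, by \eqref{freeze},
\[\langle\varphi,\tilde\mu^N_t-g_t\rangle=\int\varphi(X_t,m_t)\big(\E^\zeta L_t(\zeta)-\bar L_t(\zeta)\big)\,\Q(\dd\zeta).\]
Trajectories with no jump before $t$ contribute nothing. By \eqref{taylor}, those with at least two jumps contribute $O(t^2/n)$. For a trajectory with exactly one jump, from $m_0$ to $m_1$, we use $\nabla_JM_J(m)=\kappa m+O(|J|)$ and \eqref{refined} to find
\[\E^\zeta L_t(\zeta)-\bar L_t(\zeta)=\frac{\kappa K(0)}n\,m_0\cdot m_1+O(\chi/n),\qquad\varphi(X_t,m_t)=\phi(x_0)\,m_1\cdot v+O(t).\]
These trajectories have probability $t\e^{-t}$. Integrating over $m_1$ and $(x_0,m_0)$, we obtain
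\[\langle\varphi,\mu^N_t-g_t\rangle=\frac tn\big(\kappa_0K(0)\beta|\bar m|+O(\chi)\big).\]
We now fix $L$ so large that the right-hand side is at least $c_1t/n$, with $c_1>0$, for all small $t$ and large $n$.

\step{2}{The deterministic error}
The derivatives of $f$ in $x$ solve linear equations with bounded coefficients. So $f$ is smooth and compactly supported in $x$, with derivatives continuous in time. As $K$ is radial,
\[\eps^{-2}(K_\eps*J_f-J_f)\longrightarrow\sigma_K\Delta J_f\quad\text{in }L^1,\text{ uniformly on }[0,1],\qquad\sigma_K=\frac1{2d}\int|h|^2K(h)\,\dd h .\]
By Lemma~\ref{lem:bias}, $\|g_s-f_s\|_1=O(s\eps^2)$. Subtracting the Duhamel formulas of $g$ and $f$ therefore gives
\[\langle\varphi,g_t-f_t\rangle=\int_0^t\!\!\int\phi\,\rho_f\,\big(u(K_\eps*J_f)-u(J_f)\big)\cdot v\,\dd x\,\dd s+O(t^2\eps^2).\]
At time zero $J_f=\rho_0\bar m$. Thus, as $(t,\eps)\to(0,0)$,
\[\frac{\langle\varphi,g_t-f_t\rangle}{t\eps^2}\longrightarrow\sigma_K|\bar m|\int\phi\,\rho_0\,\Delta\rho_0\;v\cdot Du(\rho_0\bar m)v\,\dd x>0 .\]
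We fix $t$ small enough and add the estimates of the two steps.
\end{proof}

\section{Conclusion}

For the Vicsek model in dimensions two and three, and for the body-orientation model, the local BGK equation describes the particle system for all times and all bounded data exactly when the number of neighbours diverges. For smooth data the error is of order $\eps^2+(N\eps^d)^{-1}$.

Several questions are not answered here. In dimension $d\ge4$, Theorem~\ref{thm:chaos} applies as long as the solution stays bounded, and we do not know whether it always does. The constants depend on $T$, and the factor $C^k$ is probably not optimal. The lower bounds use the contribution of an agent to its own flux, which is part of the model of \cite{diez}, and we have not treated kernels with $K(0)=0$. Finally, we have not identified the limit when $N\eps^d$ tends to a finite value.

\appendix
\section{Proof of Lemma~\ref{lem:pack}}\label{app}

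An integrable Lipschitz function is bounded. Let $k_*=\sup K^*$ and $S_l=\{K^*>2^{-l}k_*\}$ for $l\ge1$. Then
\[K\le\sum_{l\ge1}2^{1-l}k_*\1_{S_l},\qquad\sum_{l\ge1}2^{-l}|S_l|\le2\|K^*\|_1/k_* .\]
Since $K^*$ is Lipschitz, there is $c>0$ such that $S_l+B(0,c2^{-l})\subset S_{l+1}$ for all $l$. Let $\mathcal L_l$ be a cubic lattice whose cells have diameter $\eps c2^{-l-2}$. Call the sets $y'+\eps S_{l+1}$, with $y'\in\mathcal L_l$, the \emph{windows of level $l$}. They have two properties.
\begin{enumerate}[$\bullet$]
\item Every translate $y+\eps S_l$ is contained in a window of level $l$.
\item A point $x$ belongs to at most $C2^{ld}|S_{l+2}|\le C2^{l(d+1)}$ windows of level $l$. Indeed, the cells of the corresponding lattice points $y'$ are disjoint and contained in $x-\eps S_{l+2}$.
\end{enumerate}
Put $j_l=\lceil\nu(\e^2h_*|S_{l+1}|+2^{l/2})\rceil$. Declare that $i\notin G$ if, for some $l$, a window of level $l$ contains $Y^i$ and at least $j_l$ other points. By \eqref{dom} and $\binom Nj\le(\e N/j)^j$,
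\[\PP(i\notin G)\le\sum_{l\ge1}Ch_*2^{l(d+1)}\Big(\frac{\e h_*n|S_{l+1}|}{j_l}\Big)^{j_l}\le C\sum_{l\ge1}2^{l(d+1)}\e^{-\nu2^{l/2}}\le C\e^{-\nu}.\]
By construction, a window of level $l$ contains at most $j_l$ points $Y^i$ with $i\in G$. Hence, for every $y$,
\[\sum_{i\in G}K\Big(\frac{Y^i-y}\eps\Big)\le\sum_{l\ge1}2^{1-l}k_*j_l\le C\nu .\]
This completes the proof. \qed

\end{document}
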